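# A short proof of the $t^{-1/4}$ decay toward viscous shocks of the Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang recently proved that small $H^2$ perturbations of a weak viscous shock of the one-dimensional Navier–Stokes–Fourier system decay in $L^\infty$, modulo a shift, like $o(t^{-1/4})$. We give a much shorter proof of their theorem, in a slightly stronger form. We take the flux of the conservation laws as the unknown and test its equation against a scalar adjoint equation.

## 1. The theorem

Consider, for $q=(v,u,\theta)$ and constants $R,c_v,\mu,\kappa>0$,

$$v_t=u_x,\qquad u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x,\qquad c_v\theta_t+pu_x=\kappa\Big(\frac{\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v},\qquad p=\frac{R\theta}{v}.\tag{1}$$

Put $\gamma=1+R/c_v$, and let $\mathsf c=\sqrt{\gamma p/v}$ be the sound speed. Let $\bar q=(V,U,\Theta)$ be the profile of a viscous 3-shock with speed $\sigma$, pressure $\bar p$ and end states $q_\pm$. Thus $\delta=v_+-v_->0$ and $\mathsf c_->\sigma>\mathsf c_+$.

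As in [KVW, CW], the perturbation $Z=(\phi,\psi,\zeta)$ and the shift $X$ are defined by

$$Z(t,\xi)=q(t,\xi+\sigma t+X(t))-\bar q(\xi),\qquad X'=\ell(Z),\qquad X(0)=0,$$

where

$$\ell(Y)=-\frac M\delta\int_{\mathbb R} a\Big(\frac{\bar pV'}{V}Y_1+U'Y_2+\frac{c_v\Theta'}{\Theta}Y_3\Big)d\xi,$$

$$a=1+\delta^{-1/4}(V-v_-),\qquad M=\frac{3\gamma(\gamma+1)p_-}{4v_-^2\mathsf c_-^3}\Big(1+\frac{2\kappa(\gamma-1)^2}{\mu R\gamma}\Big).$$

For a fixed $\alpha>0$, let $\omega(\xi)=\exp(-\alpha\sqrt{1+\xi^2})$ and

$$B(t)=\|Z_\xi(t)\|_{H^1}^2+\int_{\mathbb R}\omega|Z(t)|^2d\xi+|X'(t)|^2 .$$

**Theorem 1.** *Fix a sufficiently weak nonzero 3-shock. There are $\varepsilon_*,C>0$ such that, if $\varepsilon=\|q(0)-\bar q\|_{H^2}\le\varepsilon_*$, then (1) has a unique global strong solution in the class of small $H^2$ perturbations. The functions $v,\theta$ stay uniformly positive, and*

$$Z\in C([0,\infty);H^2),\quad \phi_\xi\in L^2(0,\infty;H^1),\quad(\psi_\xi,\zeta_\xi)\in L^2(0,\infty;H^2),\quad\int_0^\infty B\le C\varepsilon^2 .$$

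*Moreover,*

$$\big(\|Z(t)\|_\infty+|X'(t)|\big)^4\le C\varepsilon^2B(s)\qquad\text{for all }0\le s\le t.\tag{2}$$

*Consequently,*

$$\sup_{t\ge0}\,(1+t)^{1/4}\big(\|Z(t)\|_\infty+|X'(t)|\big)\le C\varepsilon,\tag{3}$$

$$(1+t)\big(\|Z(t)\|_\infty+|X'(t)|\big)^4\le C\varepsilon^2\int_{t/2}^tB\qquad(t\ge1),\tag{4}$$

*and $\|Z(t)\|_\infty+|X'(t)|=o(t^{-1/4})$ for each initial datum.*

### Previous results

Stability for zero-mass perturbations goes back to [MN, KM]. Sharp rates for data in $L^1\cap H^3$ are in [MZ]. Kang, Vasseur and Wang [KVW] proved convergence, without a rate, for small $H^1$ data.

Theorem 1, except for (2), is the main theorem of Chen and Wang [CW]. In a separate proposition, not needed here, they show that the exponent in (3) is optimal. Chen [C] uses their theorem to study composite waves.

The proof in [CW] is the only one we know. It uses a four-parameter family of stationary profiles and two resolvent estimates modulo that family. It then constructs a $9\times9$ cooperative parabolic system matching the slow eigenvalues to fourth order. The comparison with this system requires Fourier kernel bounds, a parameter-dependent correction and a bootstrap on the decay rate.

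### What is new

Our proof uses none of these constructions.

1. The flux $J$ of the conservation laws $W_t+J_\xi=0$ is constant on every stationary profile. Taking it as the unknown removes the family of profiles.
2. A scalar adjoint solution $k$ satisfies $\iint k_\xi^2\le C$ on time intervals of any length. This allows the off-diagonal viscosity to be removed by a single linear change of unknown.
3. The resulting maximum principle has no logarithmic loss. It needs no bootstrap on the rate, and it gives (2), which replaces the average of $B$ in (4) by its minimum.
4. The global $H^2$ bound follows from the estimate for $W_t$, so no separate second-order energy estimate is needed.

We keep three ideas from [CW], and prove what we need of them: estimating the time derivative, using the primitive of a kernel as a weight, and bounding incoming waves before outgoing ones. The duality argument is in the spirit of Evans' adjoint method [E]. Transversal estimates for viscous systems are familiar from [BB], the role of the diagonal viscosity from [LZ], and the effective velocity from [Kn].

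## 2. Notation and quoted results

All functions are now written in the coordinate $\xi$. The constants $C,c>0$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on the shock, the physical parameters and $\alpha$. We write $\|\cdot\|$ for the spatial $L^2$ norm and $\mathbb R_\pm=\{\pm\xi\ge0\}$.

We quote four results. None of them involves decay in time.

**(A) The profile** [KVW, Lemma 2.3]. We have $V'>0$ and $|\bar q'|\lesssim V'\lesssim e^{-c|\xi|}$. Since $\bar q$ solves a smooth autonomous first-order ODE, also $|\bar q''|+|\bar q'''|\lesssim V'$.

**(B) Local existence** (see [Kw]; compare [KVW, Proposition 3.1]). For small $H^2$ data there is a unique solution on an interval $[0,T_0]$ independent of the data, with $Z\in C([0,T_0];H^2)$ and $(\psi,\zeta)\in L^2(0,T_0;H^3)$. This is the standard iteration for $v_t=u_x$ coupled to two uniformly parabolic equations. The shift solves an ODE with Lipschitz right-hand side.

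**(C) The relative entropy inequality of Kang, Vasseur and Wang.** Let $\Phi(z)=z-1-\log z$ and

$$\mathcal E=\int a\Big(\frac{\psi^2}2+R\Theta\,\Phi\Big(\frac vV\Big)+c_v\Theta\,\Phi\Big(\frac\theta\Theta\Big)\Big),\qquad \mathcal G(Y)=\int V'|Y|^2+\|(Y_2,Y_3)_\xi\|^2 .$$

If the shock is weak enough and $\sup_t\|Z\|_{H^1}$ is small enough, then

$$\mathcal E'+c\,\mathcal G(Z)\le0 .\tag{5}$$

This is the inequality following (4.71) in [KVW], with rarefaction and contact waves of strength zero. The proof in [CW] starts from the same citation.

**(D) Exponential dichotomies** [Co, Lectures 3–4]. Let $\mathsf M(\xi)$ be continuous on $\mathbb R_+$ or $\mathbb R_-$, and tend at infinity to a matrix with no eigenvalue on the imaginary axis. For $g\in L^\infty$, the equation $y'=\mathsf My+g$ has a solution with $\|y\|_\infty\le C\|g\|_\infty$. Every bounded solution satisfies

$$|y(\xi)|\le C\big(e^{-c|\xi|}|y(0)|+\|g\|_\infty\big).$$

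The same holds, with uniform constants, for continuous matrices uniformly close to $\mathsf M$. For $g=0$, the space of bounded solutions has the same dimension as for the limit matrix.

### A convenient norm

Put $[y]^2=|y(0)|^2+\|y_\xi\|^2$. Since $|y(\xi)-y(0)|\le|\xi|^{1/2}\|y_\xi\|$, we have $[y]^2\approx\int\varpi|y|^2+\|y_\xi\|^2$ for every fixed, positive, exponentially decaying weight $\varpi$. We will use freely that

$$\|\omega y\|_\infty+\|\omega y\|\lesssim[y],\qquad|\ell(y)|\lesssim\int V'|y|\lesssim\min\{[y],\|y\|,\|y\|_\infty\},$$

$$B\approx[Z]^2+\|Z_{\xi\xi}\|^2\gtrsim\|Z_\xi\|_\infty^2 .$$

In particular, the validity of Theorem 1 does not depend on $\alpha$. We may therefore take $\alpha$ small in terms of the shock. Then the factors $e^{-c|\xi|}$ arising from (A) and (D) are $O(\omega^2)$.

### Conservation form

Let $E=c_v\theta+u^2/2$, $W=(v,u,E)$, $f(W)=(-u,p,pu)$ and $A=f'$. Define the viscosity matrix $D$ by

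$$D(W)W_\xi=\big(0,\ \mu u_\xi/v,\ (\kappa\theta_\xi+\mu uu_\xi)/v\big).$$

With $d=X'$ and $b=\sigma+d$, system (1) reads

$$W_t+J_\xi=0,\qquad J=f(W)-bW-D(W)W_\xi .$$

The profile $\bar W$ has the constant flux

$$\bar J=f(\bar W)-\sigma\bar W-D(\bar W)\bar W'=f(W_\pm)-\sigma W_\pm .$$

The time derivative $F=W_t=-J_\xi$ satisfies

$$F_t+(J_t)_\xi=0,\qquad J_t=(A(W)-b)F-D(W)F_\xi-(D'(W)F)W_\xi-\dot d\,W .\tag{6}$$

Here $\dot d=\ell(Z_t)$, so $|\dot d|\lesssim\int V'|F|$.

On finite time intervals, (B) and the equations give

$$F\in C_tL^2\cap L^2_tH^1,\qquad F_t\in L^2_tH^{-1},\qquad F_1=bv_\xi+u_\xi\in C_tH^1 .$$

Where needed, integrals below are $H^{-1}$–$H^1$ pairings.

## 3. Energy estimates

**Proposition 2.** *For small $\varepsilon$ the solution is global, $\|F\|^2\lesssim B\lesssim\varepsilon^2$, and*

$$\sup_{t\ge0}\|Z\|_{H^2}^2+\int_0^\infty\big(B+\|(\psi,\zeta)_{\xi\xi\xi}\|^2\big)\lesssim\varepsilon^2 .\tag{7}$$

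*On every interval $I=[s,T]$,*

$$\sup_I\|F\|^2+\int_I[F]^2\lesssim B(s)+\varepsilon^2\sup_I\|Z\|_\infty^2 .\tag{8}$$

**Proof.** We work on an interval on which $\|Z\|_{H^2}\le\varepsilon_1$, with $\varepsilon_1$ small.

*Step 1: time derivatives control space derivatives.* Subtracting the profile equations gives

$$\phi_t=b\phi_\xi+\psi_\xi+dV',\qquad(\psi_t,\zeta_t)=\Big(\frac\mu v\psi_{\xi\xi},\frac{\kappa}{c_vv}\zeta_{\xi\xi}\Big)+\mathcal R .$$

Each term of $\mathcal R$ is a smooth function of $(\bar q,\bar q',Z,Z_\xi,d)$ times a component of $Z_\xi$, $\bar q'\otimes Z$, $\bar q''\otimes Z$ or $d\bar q'$. Hence $\|\mathcal R\|\lesssim[Z]$ and $\|\mathcal R_\xi\|^2\lesssim B$. Since $b\ge\sigma/2$, it follows that

$$B\approx[Z]^2+\|F\|^2+\|F_{1,\xi}\|^2,\qquad\|(\psi,\zeta)_{\xi\xi\xi}\|^2\lesssim B+[F]^2 .\tag{9}$$

Also, $F$ differs from $\big(D(W)W_\xi-D(\bar W)\bar W'\big)_\xi$ by a function of $L^2$ norm $O([Z])$. Multiplying by $F$ and integrating by parts gives $\|F\|^2\lesssim[Z]([F]+\|F\|)$. Therefore

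$$B\lesssim[Z]^2+[F]^2 .\tag{10}$$

*Step 2: the $L^2$ estimate for $F$.* Let $Q(\xi)$ be the Hessian in $W$, at $\bar W(\xi)$, of the integrand of $\mathcal E$. It is bounded and uniformly positive definite, and $|Q'|\lesssim V'$.

A variation $Y$ of $\bar W$ produces the following variations of $q$ and of the flux at speed $\sigma$:

$$\widetilde Y=\Big(Y_1,Y_2,\frac{Y_3-UY_2}{c_v}\Big),\qquad\mathcal JY=(A(\bar W)-\sigma)Y-D(\bar W)Y_\xi-(D'(\bar W)Y)\bar W' .$$

Note that $\mathcal G(\widetilde Y)\approx\mathcal G(Y)$.

Both terms in (5) are continuous in time. Apply (5) at $t=0$ to the solution with data $\bar W+rY$, where $Y\in C_c^\infty$. Dividing by $r^2$ and letting $r\to0$ gives

$$\int(QY)_\xi\cdot\mathcal JY+\ell(\widetilde Y)\int QY\cdot\bar W'\le-c\,\mathcal G(Y).\tag{11}$$

By density, this holds for all $Y\in H^1$.

By (6), $J_t=\mathcal JF-\dot d\,\bar W+H$, where

$$|H|\lesssim(\|Z\|_\infty+|Z_\xi|)|F|+|Z|(|F_\xi|+|\dot d|).$$

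Moreover, $\dot d=\ell(\widetilde F)+O(\varepsilon_1[F])$ and $\|(QF)_\xi\|\lesssim[F]$. Testing (6) with $QF$ and using (11), we get

$$\frac12\frac{\mathrm d}{\mathrm dt}\int QF\cdot F+c\,\mathcal G(F)\le C\varepsilon_1[F]^2+C\big(\|Z\|_\infty+B^{1/2}\big)\|F\|\,[F].\tag{12}$$

*Step 3: the derivative of the first component.* The function $m=\mu v_\xi/v-u$ satisfies $m_t-bm_\xi=p_\xi$. We treat two cases at once:

- $Y=Z$, and $\Delta$ means subtracting the value on the profile;
- $Y=F$, and $\Delta=\partial_t$.

In both cases,

$$(\partial_t-b\partial_\xi)\Delta m=(\Delta p)_\xi+g_1,\qquad(\partial_t-b\partial_\xi)\Delta u=\Big(\Delta\frac{\mu u_\xi}v-\Delta p\Big)_\xi+g_2,$$

with $g=d(\bar m',U')$ or $g=\dot d(m_\xi,u_\xi)$, respectively. Hence $\mathcal K_Y=\frac12(\|\Delta m\|^2-\|\Delta u\|^2)$ satisfies

$$\mathcal K_Y'=\int(\Delta m+\Delta u)(\Delta p)_\xi+\int(\Delta u)_\xi\,\Delta\frac{\mu u_\xi}v+\int(g_1\Delta m-g_2\Delta u).$$

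Let $e=|(Y_2,Y_3)_\xi|+(V'+|Z_\xi|)|Y|$, so that $\|e\|^2\lesssim\mathcal G(Y)+B\|Y\|^2$. The product rule gives

$$\Delta m+\Delta u=\frac\mu vY_{1,\xi}+O(e),\qquad(\Delta p)_\xi=-\frac pvY_{1,\xi}+O(e),\qquad|(\Delta u)_\xi|+\Big|\Delta\frac{\mu u_\xi}v\Big|\lesssim e .$$

For the last integral, use $\Delta m=\frac\mu vY_{1,\xi}+O(|Y|)$, $\Delta u=Y_2$, and

$$|g|\lesssim\mathcal G(Y)^{1/2}\big(V'+|Z_\xi|+|Z_{\xi\xi}|\big).$$

Young's inequality now yields

$$\mathcal K_Y'+c\|Y_{1,\xi}\|^2\le C\mathcal G(Y)+CB\|Y\|^2,\qquad\mathcal K_Y+\|Y\|^2\approx\|Y_{1,\xi}\|^2+\|Y\|^2 .\tag{13}$$

*Step 4: conclusion.* For a small fixed $\vartheta>0$, put

$$\mathcal E_0=\mathcal E+\vartheta\mathcal K_Z\approx\|Z\|^2+\|\phi_\xi\|^2,\qquad\mathcal T=\frac12\int QF\cdot F+\vartheta\mathcal K_F\approx\|F\|^2+\|F_{1,\xi}\|^2 .$$

We have $\mathcal T\lesssim B$ by (9), and $\mathcal G(Y)+\|Y_{1,\xi}\|^2\approx[Y]^2$. So, for small $\varepsilon_1$, (5), (12) and (13) give

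$$\mathcal E_0'+c[Z]^2\le C\varepsilon_1^2B,\qquad\mathcal T'+c[F]^2\le CB\,\mathcal T+C\|Z\|_\infty^2B .\tag{14}$$

Both right-hand sides are $O(\varepsilon_1^2B)$. By (10),

$$(\mathcal E_0+\mathcal T)'+c\big(B+[F]^2\big)\le0 .$$

By (9) and the interpolation $[Z]^2\lesssim\|Z\|\,\|Z\|_{H^2}$, we have $\mathcal E_0+\mathcal T\approx\|Z\|^2_{H^2}$. With (9), this proves (7) on the interval considered. For $\varepsilon\ll\varepsilon_1$, (B) and continuity make the solution global.

Finally, Gronwall's lemma applied to the second inequality in (14), with $\int_0^\infty B\lesssim\varepsilon^2$, gives (8). ∎

## 4. The flux as unknown

We measure the perturbation by

$$S(t)=|d(t)|+\|J(t)-\bar J\|_\infty\lesssim\varepsilon .$$

**Lemma 3.** *We have $\|Z\|_\infty\lesssim S$ and $|Z_\xi|\lesssim\omega^2+\|F\|_\infty$.*

**Proof.** Fix $t$. The definition of $J$ says that $v=-(u+J_1)/b$ and

$$u_\xi=\frac v\mu(p-bu-J_2),\qquad\theta_\xi=\frac v\kappa\Big(\frac{bu^2}2-bc_v\theta+uJ_2-J_3\Big).$$

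This is an ODE $y_\xi=\mathcal F(y,b,J)$ for $y=(u,\theta)$. The profile satisfies $\bar y'=\mathcal F(\bar y,\sigma,\bar J)$. As $\xi\to\pm\infty$, the matrix $\mathsf M(\xi)=\partial_y\mathcal F(\bar y,\sigma,\bar J)$ tends to the value at $q_\pm$ of

$$\begin{pmatrix}\frac{p-\sigma^2v}{\mu\sigma}&\frac R\mu\\[2pt] \frac{pv}\kappa&-\frac{\sigma c_vv}\kappa\end{pmatrix},\qquad\text{whose determinant is}\quad\frac{c_vv^2}{\mu\kappa}(\sigma^2-\mathsf c^2).$$

At $q_-$ the determinant is negative. At $q_+$ it is positive and the trace is negative. So (D) applies on both half-lines, and the solutions of $y'=\mathsf My$ that are bounded on $\mathbb R_-$ are the multiples of $\bar y'$.

By Taylor's formula,

$$(y-\bar y)'=\mathsf M(y-\bar y)+g,\qquad\|g\|_\infty\lesssim S+\varepsilon\|Z\|_\infty .$$

Apply (D) first on $\mathbb R_-$ and then on $\mathbb R_+$. This gives $r\in\mathbb R$ with $\|y-\bar y-r\bar y'\|_\infty\lesssim\|g\|_\infty$. Since $\phi=-\psi/\sigma+O(S)$ and $V'=-U'/\sigma$,

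$$Z=r\bar q'+O(S+\varepsilon\|Z\|_\infty).$$

Now apply $\ell$. We have $\ell(Z)=d$, and $\ell(\bar q')<0$ by the definition of $\ell$. So $|r|\lesssim S+\varepsilon\|Z\|_\infty$, and the first claim follows.

Differentiating the ODE and using $J_\xi=-F$ gives

$$(y_\xi)'=(\mathsf M+O(\varepsilon))y_\xi+O(|F|).$$

Since $|y_\xi|\lesssim1$, (D) gives $|y_\xi|\lesssim\omega^2+\|F\|_\infty$. The second claim follows from $v_\xi=(F_1-u_\xi)/b$ and $|\bar q'|\lesssim\omega^2$. ∎

### Inviscid states with the same flux

The matrices $A(W_\pm)-\sigma$ are invertible. So, for each sign, there is a unique $\widehat W^\pm(t,\xi)$ near $W_\pm$, defined for all $\xi\in\mathbb R$, with

$$f(\widehat W^\pm)-b\widehat W^\pm=J .\tag{15}$$

We express it in the classical acoustic variables. Let $\eta=c_v\log\theta+R\log v$ be the entropy, and regard $\mathsf c$ as a function of $(p,\eta)$. For a fixed sign, put

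$$\mathsf c_*(p)=\mathsf c(p,\eta_\pm),\qquad h(p)=\int_{p_\pm}^p\frac{dp'}{\mathsf c_*(p')},$$

$$\Psi(W)=\big(u-u_\pm-h(p),\ \eta-\eta_\pm,\ u-u_\pm+h(p)\big),\qquad w^\pm=\Psi(\widehat W^\pm).$$

The map $\Psi$ is a local diffeomorphism with $\Psi(W_\pm)=0$.

The Euler equations are $u_t+p_x=0$, $p_t+\mathsf c^2u_x=0$ and $\eta_t=0$. Hence their matrix in the coordinates $\Psi$ is

$$\mathsf A=\Psi'A\,\Psi'^{-1}=\begin{pmatrix}-\Lambda&0&-\Xi\\0&0&0\\ \Xi&0&\Lambda\end{pmatrix},\qquad\Lambda=\frac{\mathsf c^2+\mathsf c_*^2}{2\mathsf c_*},\quad\Xi=\frac{\mathsf c^2-\mathsf c_*^2}{2\mathsf c_*}=O(|w_2|).\tag{16}$$

In particular, $L=\Psi'(W_\pm)$ diagonalizes $A(W_\pm)-\sigma$, with the distinct nonzero eigenvalues

$$(\lambda_1,\lambda_2,\lambda_3)=(-\mathsf c_\pm-\sigma,\ -\sigma,\ \mathsf c_\pm-\sigma).$$

Call $w_i^\pm$ *incoming* if $\pm\lambda_i<0$. The incoming components are $w_1^+,w_2^+,w_3^+$ and $w_3^-$.

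Let $(\nu_{ij})=LD(W_\pm)L^{-1}$. In the variables $q$, the matrix $D$ becomes $\operatorname{diag}(0,\mu/v,\kappa/(c_vv))$. The columns of $L^{-1}$ become

$$\tfrac12\Big(\frac1{\mathsf c},1,-\frac p{c_v\mathsf c}\Big),\qquad\frac{(v,0,\theta)}{\gamma c_v},\qquad\tfrac12\Big(-\frac1{\mathsf c},1,\frac p{c_v\mathsf c}\Big).$$

Therefore

$$\nu_{11}=\nu_{33}=\frac{\mu}{2v_\pm}+\frac{(\gamma-1)\kappa}{2\gamma c_vv_\pm}>0,\qquad\nu_{22}=\frac{\kappa}{\gamma c_vv_\pm}>0 .$$

**Lemma 4.** *At every time, $|w^\pm|\lesssim S$ and $|w^\pm_\xi|\lesssim|F|$ on $\mathbb R$. Moreover:*

$$\|w^\pm\|_{L^2(\mathbb R_\pm)}\lesssim\varepsilon,\qquad[w^\pm]^2\lesssim B,\tag{17}$$

$$S\lesssim\sum_\pm\|w^\pm\|_{L^\infty(\mathbb R_\pm)}\lesssim(\varepsilon\|F\|)^{1/2},\tag{18}$$

$$|w^-|\lesssim|w^+|+|w_3^-|+S^2\quad\text{on }\mathbb R.\tag{19}$$

**Proof.** By (15),

$$f(\widehat W^\pm)-f(W_\pm)-b(\widehat W^\pm-W_\pm)=J^\pm:=J-\bar J+dW_\pm .$$

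Hence $|w^\pm|\approx|J^\pm|\lesssim S$ and $|w_\xi^\pm|\approx|F|$. On $\mathbb R_\pm$, the definition of $J$ gives $|J^\pm|\lesssim|Z|+|Z_\xi|+|d|\omega^2$. This proves (17).

Next,

$$J^+-J^-=d\,(W_+-W_-).\tag{20}$$

At $\xi=0$ this gives $|d|\lesssim|w^+(t,0)|+|w^-(t,0)|$, and the first inequality in (18) follows. The second follows from $\|y\|_\infty^2\le2\|y\|\,\|y_\xi\|$ on each half-line.

For (19), let $l$ be the third row of $L$ on the left, that is, the differential of $u+p/\mathsf c_-$ at $W_-$. The Rankine–Hugoniot relations give

$$u_+-u_-=-\sigma\delta,\qquad E_+-E_--u_-(u_+-u_-)=-p_+\delta .$$

Since $p=(\gamma-1)(E-u^2/2)/v$,

$$l(W_+-W_-)=-\delta\Big(\sigma+\frac{p_-+(\gamma-1)p_+}{v_-\mathsf c_-}\Big)\neq0 .$$

By Taylor's formula, $lJ^-=(\mathsf c_--\sigma)w_3^-+O(S^2)$. Applying $l$ to (20) therefore gives $|d|\lesssim|w^+|+|w_3^-|+S^2$. Using (20) once more gives (19). ∎

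Put

$$\varrho=\omega^2+|Z_\xi|+|F| .$$

**Lemma 5.** *Fix a sign, drop it from $w$ and $\widehat W$, and let $\widehat A=A(\widehat W)-b$. On $\mathbb R_\pm$,*

$$w_t+(\mathsf A(w)-b)w_\xi=\Sigma_\xi+g,\qquad|g|\lesssim\varrho\,(|F|+|\dot d|),\tag{21}$$

*where*

$$w_\xi=-\Psi'(\widehat W)\widehat A^{-1}F,\qquad\Sigma=-\Psi'(\widehat W)\widehat A^{-1}D(W)F .\tag{22}$$

**Proof.** The images of $W$ and $\widehat W$ under $f-b\,\mathrm{id}$ differ by $D(W)W_\xi=O(\varrho)$. For $\pm\xi$ larger than a fixed constant, both states lie in a neighborhood of $W_\pm$ on which this map is bi-Lipschitz. On the rest of $\mathbb R_\pm$ we have $\varrho\gtrsim1$. Thus

$$|W-\widehat W|+|W_\xi|+|\widehat W_\xi|\lesssim\varrho\qquad\text{on }\mathbb R_\pm .$$

Differentiating (15) and using (6), we find $\widehat A\widehat W_\xi=-F$ and

$$\widehat A\widehat W_t=J_t+\dot d\,\widehat W=\widehat AF-D(W)F_\xi+O\big(\varrho(|F|+|\dot d|)\big).$$

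Hence

$$\widehat W_t+\widehat A\widehat W_\xi=-\widehat A^{-1}D(W)F_\xi+O\big(\varrho(|F|+|\dot d|)\big).$$

Multiply by $\Psi'(\widehat W)$. Moving the coefficient of $F_\xi$ inside the derivative costs $O(\varrho|F|)$. ∎

## 5. A scalar adjoint equation

Let $\Omega$ be one of the half-lines $\mathbb R_\pm$. Fix a smooth cutoff $0\le\chi\le1$, supported in the interior of $\Omega$ and equal to $1$ on $\Omega\cap\{|\xi|\ge1\}$. Double integrals are over $\tau\in[s,t]$ and $\xi$.

**Lemma 6.** *Let $\nu>0$ and $\lambda\ne0$ be constants with $\nu\alpha\le|\lambda|/4$. Let $\beta(\tau,\xi)$ satisfy $|\beta-\lambda|\le|\lambda|/4$ on $[s,t]\times\mathbb R$, and $\iint\beta_\xi^2\le1$. Let $k\in C([s,t];L^2)\cap L^2(s,t;H^1)$ solve*

$$-k_\tau=(\beta k)_\xi+\nu k_{\xi\xi},\qquad k(t)=\mathbf 1_{[\xi_0-1/2,\ \xi_0+1/2]} .$$

*Then $k\ge0$ and $\int k\,d\xi=1$. The following hold with constants independent of $s,t,\xi_0$ and $\beta$.*

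**(a)** $\sup k+\iint k_\xi^2\lesssim1$.

**(b)** $\iint k\omega\lesssim\omega_*$, *where $\omega_*=\omega(\xi_0)$ if $\lambda\xi_0<0$, and $\omega_*=1$ otherwise.*

**(c)** *Let $y\in C([s,t];L^2(\Omega))\cap L^2(s,t;H^1(\Omega))$ solve*

$$y_\tau+\lambda_*(\tau)y_\xi=H_\xi+g\quad\text{in }\Omega,\qquad H,g\in L^2([s,t]\times\Omega).$$

*Suppose that $|\lambda_*|\lesssim1$, and that $\lambda_*-\beta$ has one sign with $|\lambda_*-\beta|\gtrsim1$. Then, with all norms taken over $\Omega$,*

$$\iint_\Omega ky^2\lesssim\sup_\tau\|y\|^2+\int_s^t\big([y]^2+\|H\|^2\big)+\iint_\Omega|yg| .$$

**Proof.** Existence and nonnegativity of $k$ are standard for a bounded drift. Testing with cutoffs at scale $n$, whose derivatives tend to zero in $L^2$, shows that the mass is conserved.

(a) Unit mass gives

$$\|k\|_{L^4}^2\le\|k\|_\infty^{3/2}\le\int k^{1/2}|k_\xi|\le\|k_\xi\| .$$

Hence

$$-\frac12\frac{\mathrm d}{\mathrm d\tau}\|k\|^2+\nu\|k_\xi\|^2=\frac12\int\beta_\xi k^2\le\frac12\|\beta_\xi\|\,\|k_\xi\| .$$

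By Young's inequality, $\sup_\tau\|k\|^2+\iint k_\xi^2\lesssim1$. Duhamel's formula for the heat equation on $[\tau,\min(\tau+1,t)]$ then gives

$$\|k(\tau)\|_\infty\lesssim1+\sup_{[s,t]}\|\beta k\|\int_0^1r^{-3/4}dr\lesssim1 .$$

(b) The primitive $K=\int_{-\infty}^\xi k$ satisfies $0\le K\le1$ and $K_\tau=-\beta k-\nu k_\xi$. Suppose $\lambda<0$. Since $|\omega'|\le\alpha\omega$,

$$\frac{\mathrm d}{\mathrm d\tau}\int\omega K=\int(\nu\omega'-\beta\omega)k\ge\frac{|\lambda|}2\int\omega k .$$

Therefore

$$\iint k\omega\lesssim\int\omega K(t)\le\int_{\xi_0-1/2}^\infty\omega\lesssim\omega_* .$$

If $\lambda>0$, use $1-K$ in place of $K$.

(c) Testing the equation with $\chi Ky$ gives

$$\begin{aligned}\frac12\frac{\mathrm d}{\mathrm d\tau}\int\chi Ky^2={}&\frac12\int\chi(\lambda_*-\beta)ky^2+\int\chi ky(\nu y_\xi-H)\\&+\int\chi K(yg-y_\xi H)+\int\chi'\Big(\frac{\nu k+\lambda_*K}2y^2-KyH\Big).\end{aligned}$$

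The first term on the right has a fixed sign and size $\gtrsim\int\chi ky^2$. Since $k$ is bounded, Young's inequality absorbs the second term into the first, at the cost of $C([y]^2+\|H\|^2)$. The last two terms are $O([y]^2+\|H\|^2+\int_\Omega|yg|)$. Now integrate in time, and use $\int_\Omega(1-\chi)ky^2\lesssim[y]^2$. ∎

## 6. An approximate maximum principle

**Proposition 7.** *If $\varepsilon$ is small, then $S(t)\lesssim S(s)+B(s)^{1/2}$ for all $0\le s\le t$.*

**Proof.** Fix $I=[s,T]$, and put

$$S_I=\sup_IS,\qquad N=B(s)^{1/2}+\varepsilon S_I .$$

Proposition 2 and Lemma 3 give

$$\sup_I\|F\|+\Big(\int_I[F]^2\Big)^{1/2}\lesssim N .$$

Since $\int_I(\|F\|^2+\|Z_\xi\|^2_\infty)\lesssim\varepsilon^2$ and $\|F\|_\infty^2\lesssim\|F\|\,[F]$, it follows that

$$\big\|(S+\omega+|Z_\xi|)F\big\|_{L^2(I\times\mathbb R)}\lesssim N,\qquad\int_I\|F\|_\infty^2\lesssim N .\tag{23}$$

Fix a side $\Omega=\mathbb R_\pm$ and an index $i$. Let

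$$\mathcal L=\partial_\tau+\beta\partial_\xi-\nu\partial_\xi^2,\qquad\beta=\mathsf A_{ii}(w)-b,\qquad\nu=\nu_{ii}.$$

By Lemma 4, $|\beta-\lambda_i|\lesssim S$ and $|\beta_\xi|\lesssim|F|$ on all of $\mathbb R$. So Lemma 6 applies with $\lambda=\lambda_i$, provided $\alpha$ and then $\varepsilon$ are small.

In the rest of the proof, $H$ and $g$ denote any functions on $I\times\Omega$ such that

$$\|H\|_{L^2(I\times\Omega)}\lesssim N,\qquad|g|\lesssim\varrho\,(|F|+|\dot d|).$$

*Step 1: removing the off-diagonal viscosity.* Let $P=LF$. On $\Omega$ we have $|W-W_\pm|\lesssim S+\omega$, and $\|W-W_\pm\|_{L^2(\Omega)}\lesssim1$. So (6) and (23) give

$$J_t+\dot d\,W_\pm=(A(W_\pm)-\sigma)F+H .$$

Hence, for each $j$,

$$\partial_\tau P_j+\lambda_j\partial_\xi P_j=H_\xi .\tag{24}$$

Write $(\beta-\lambda_i)\partial_\xi P_j=\big((\beta-\lambda_i)P_j\big)_\xi-\beta_\xi P_j$. Both $(\beta-\lambda_i)P_j$ and $\partial_\xi P_j$ are of type $H$, and $\beta_\xi P_j$ is of type $g$. Thus

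$$\mathcal LP_j=(\lambda_i-\lambda_j)\partial_\xi P_j+H_\xi+g .\tag{25}$$

Freezing the coefficients in (22) at the end state gives

$$\partial_\xi w_j=-\frac{P_j}{\lambda_j}+O(S|F|),\qquad\Sigma_i=\nu\,\partial_\xi w_i-\sum_{j\ne i}\frac{\nu_{ij}}{\lambda_i}P_j+H .\tag{26}$$

By (21), (25) and (26), the function

$$y=w_i+\sum_{j\ne i}\frac{\nu_{ij}}{\lambda_i(\lambda_i-\lambda_j)}P_j$$

satisfies on $\Omega$ the scalar equation

$$\mathcal Ly=H_\xi+g+\mathcal C,\qquad\mathcal C=-\sum_{j\ne i}\mathsf A_{ij}(w)\,\partial_\xi w_j .\tag{27}$$

Now fix $t\in I$ and $\xi_0\in\Omega$ with $|\xi_0|\ge2$. Let $k$ be as in Lemma 6.

*Step 2: the coupling term.* We claim that

$$\iint_\Omega k|\mathcal C|\lesssim N .\tag{28}$$

If $i=2$, then $\mathcal C=0$ by (16). Otherwise let $j=4-i$. By (16) and (26),

$$|\mathcal C|\lesssim|w_2|\,\big(|P_j|+S|F|\big).$$

Both $P_j$ and $w_2$ travel at speeds different from $\beta$. Lemma 6(c), applied to (24), gives

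$$\iint_\Omega kP_j^2\lesssim N^2 .$$

The second row of (21) is

$$\partial_\tau w_2-b\,\partial_\xi w_2=\partial_\xi\Sigma_2+g,\qquad\|\Sigma_2\|^2\lesssim B .$$

By (17), the definition of $\varrho$, and $|\dot d|\lesssim\|F\|\lesssim B^{1/2}$,

$$\int_\Omega|w_2g|\lesssim[w_2]\,\|F\|+\big(\|w_2\|_\infty+\|w_2\|_{L^2(\Omega)}\big)B\lesssim B .$$

So Lemma 6(c), with $\lambda_*=-b$, gives

$$\iint_\Omega kw_2^2\lesssim\varepsilon^2 .$$

Finally, $\iint kS^2|F|^2\lesssim N^2$ by (23) and Lemma 6(a). The Cauchy–Schwarz inequality proves (28).

*Step 3: duality.* We have $\chi y\in L^2(I;H^1)\cap H^1(I;H^{-1})$. Thus the equation for $k$ and (27) give

$$\begin{aligned}\Big(\int k\chi y\Big)\Big|_{\tau=s}^{\tau=t}={}&-\iint\chi k_\xi H+\iint\chi k\,(g+\mathcal C)\\&+\iint k\,\big((\beta\chi'-\nu\chi'')y-2\nu\chi'y_\xi-\chi'H\big).\end{aligned}$$

Let $n_i^\pm=\sup_{\tau\in I}|w_i^\pm(\tau,0)|$. We estimate the terms in turn.

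- The term with $k_\xi H$ is $O(N)$, by Lemma 6(a).
- The term with $\mathcal C$ is $O(N)$, by (28).
- By Lemma 3, $\varrho\lesssim\omega^2+\|F\|_\infty$, so $|g|\lesssim\omega[F]+\|F\|_\infty^2$. Since $k$ has unit mass, Lemma 6(b) and (23) give
$$\iint\chi k|g|\lesssim\Big(\iint k\omega\Big)^{1/2}\Big(\int_I[F]^2\Big)^{1/2}+\int_I\|F\|_\infty^2\lesssim N .$$
- The last integrand is supported in $|\xi|\le1$. There $|y|\lesssim n_i^\pm+[F]$ and $|y_\xi|\lesssim[F]+|F_\xi|$. By Lemma 6(a,b), $\iint_{|\xi|\le1}(k+k^2)\lesssim\omega_*\le1$. So this term is $O(\omega_*n_i^\pm+N)$.
- Since $\|k\|\lesssim1$ and $\|w_\xi\|+\|P\|\lesssim N$, the integral $\int k\chi y$ is $O(S(s)+N)$ at time $s$. At time $t$ it equals $w_i(t,\xi_0)+O(N)$.

Altogether,

$$|w_i^\pm(t,\xi_0)|\le C\big(S(s)+N\big)+C\omega_*n_i^\pm\qquad(t\in I,\ \pm\xi_0\ge2).\tag{29}$$

Here $\omega_*=\omega(\xi_0)$ if $w_i^\pm$ is incoming, and $\omega_*=1$ otherwise. The constant $C$ does not depend on $\xi_0$.

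*Step 4: absorption.* By Lemma 4,

$$|w^\pm(t,\xi)-w^\pm(t,0)|\lesssim|\xi|^{1/2}N\qquad(t\in I,\ \xi\in\mathbb R).\tag{30}$$

For an incoming component, fix $|\xi_0|$ so large that $C\omega(\xi_0)\le\frac12$ in (29). Then (29) and (30) give $n_i^\pm\lesssim S(s)+N$.

By (19) at $\xi=0$, all six components therefore satisfy

$$n_i^\pm\lesssim S(s)+N+S_I^2 .$$

Use (29) for $|\xi|\ge2$ and (30) for $|\xi|\le2$. With (18), we obtain

$$S_I\lesssim S(s)+B(s)^{1/2}+(\varepsilon+S_I)S_I .$$

Since $S_I\lesssim\varepsilon$, the last term is absorbed when $\varepsilon$ is small. No constant depends on $I$. ∎

**Proof of Theorem 1.** Existence, uniqueness, regularity and the bound on $\int_0^\infty B$ follow from (B) and Proposition 2. Uniform positivity of $v$ and $\theta$ follows from $\|Z\|_\infty\lesssim\varepsilon$.

For $0\le s\le t$, Lemma 3, Proposition 7 and (18) give

$$\big(\|Z(t)\|_\infty+|X'(t)|\big)^4\lesssim S(t)^4\lesssim\varepsilon^2\|F(s)\|^2+B(s)^2\lesssim\varepsilon^2B(s).$$

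This is (2). Integrating it over $s\in[t/2,t]$ gives (4). Estimate (3) follows from (4) for $t\ge1$, and from (7) for $t\le1$. Since $B\in L^1(0,\infty)$, the right-hand side of (4) tends to zero, which gives the rate $o(t^{-1/4})$. ∎
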